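# 𝒜-compact operators without accessibility: exact criteria, counterexamples, and the bounded approximation property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lassalle and Turco proved their main results on the ideal $\mathcal K_{\mathcal A}$ of $\mathcal A$-compact operators for right-accessible Banach operator ideals $\mathcal A$. We determine which of these results survive without that hypothesis. The formula for the maximal hull always holds. Regularity can fail, even on a subspace of $c_0$ with the approximation property. The identity $\mathcal K_{\mathcal A}=(\mathcal A^{\min})^{\rm sur}$ holds for all $\mathcal A$ on operators into $\ell_2(E)$ exactly when $E$ has the bounded approximation property. Finally, the approximation property does not imply the $\mathcal K_{\mathcal A}$-approximation property, even for a maximal surjective ideal $\mathcal A$.

## 1. Introduction

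Scalars are real or complex, and "ideal" means Banach operator ideal. We use the standard hull notation of [DF, P]. We write $J_E:E\to E''$ for the canonical embedding. AP and BAP stand for the approximation property and the bounded approximation property.

Following [CS, LT], for $K\subset E$ put
$$m_{\mathcal A}(K)=\inf\{\|T\|_{\mathcal A}: T\in\mathcal A(X,E),\ K\subset T(M),\ M\subset B_X\text{ compact}\}.$$
The set $K$ is *relatively $\mathcal A$-compact* if $m_{\mathcal A}(K)<\infty$. The ideal $\mathcal K_{\mathcal A}$ consists of the operators $T:X\to E$ with $\|T\|_{\mathcal K_{\mathcal A}}:=m_{\mathcal A}(TB_X)<\infty$.

The space $E$ has the *$\mathcal K_{\mathcal A}$-AP* (called the $s\mathcal A$-approximation property in [LT]) if
$$\inf_{S\in\mathcal F(E)}m_{\mathcal A}((I-S)K)=0$$
for every relatively $\mathcal A$-compact $K\subset E$. Equivalently, the finite-rank operators $\mathcal F(X,E)$ are dense in $\mathcal K_{\mathcal A}(X,E)$ for every $X$ [LT, Proposition 3.8].

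### Previous results

An ideal is right-accessible if $\mathcal A^{\min}=\mathcal A\circ\overline{\mathcal F}$ isometrically. For such ideals, Lassalle and Turco [LT, 2.3, 2.9, 2.13, 2.14, 3.10] proved the following, with all identities isometric.

- **(L1)** $\mathcal K_{\mathcal A}=(\mathcal A^{\min})^{\rm sur}$.
- **(L2)** $\mathcal K_{\mathcal A}=\mathcal K_{\mathcal A}^{\rm reg}=\mathcal K_{\mathcal A}^{dd}$. In particular, $\mathcal K_{\mathcal A}$ is regular and is a dual ideal.
- **(L3)** $\mathcal K_{\mathcal A}^{\max}=(\mathcal A^{\max})^{\rm sur}$.
- **(L4)** The AP implies the $\mathcal K_{\mathcal A}$-AP.

For arbitrary $\mathcal A$ they proved $\mathcal K_{\mathcal A}=\mathcal A^{\rm sur}\circ\mathcal K$ and $\mathcal K_{\mathcal A}^{\rm reg}=\mathcal K_{\mathcal A}^{dd}$ isometrically [LT, 2.2, 2.12]. It is also known that the BAP implies every $\mathcal K_{\mathcal A}$-AP. I recall this from the journal version of [LT], and a proof is included in §7.

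See [W] for later work on particular ideals. Pisier constructed a non-accessible maximal ideal [DF, 31.6], and Oertel [O] studied accessibility further. To my knowledge, it was not known whether (L2) and (L4) hold for every ideal.

### New results

The first result is elementary. It removes the hypothesis from (L3) and gives the exact hypotheses for (L1) and (L2).

**Theorem A.** For every ideal $\mathcal A$, (L3) holds and $\mathcal K_{\mathcal A}^{dd}=\mathcal K_{\mathcal A}^{\rm reg}=\mathcal K_{\mathcal A^{\rm reg}}$ isometrically. Moreover:

1. (L1) holds if and only if $\|U\|_{\mathcal A^{\min}}=\|U\|_{\mathcal A}$ for all $n$, $E$ and $U:\ell_1^n\to E$.
2. (L2) holds if and only if $\|J_EU\|_{\mathcal A}=\|U\|_{\mathcal A}$ for all such $U$. In particular, it holds for every regular ideal, hence for every maximal ideal.

The main results are the next three. Put
$$\mathcal C_0(E)=\{S\in\mathcal F(E):\|S\|\le1\},\qquad \mathcal C_1(E)=\{BJ_E:B\in\mathcal L(E'',E),\ \|B\|\le1\}.$$
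These sets are absolutely convex, and $\mathcal C_0(E)\subset\mathcal C_1(E)$. The $\lambda$-BAP says that $I_E$ lies in the pointwise closure of $\lambda\mathcal C_0(E)$. We call $E$ *$\lambda$-approximately complemented in $E''$* if $I_E$ lies in the pointwise closure of $\lambda\mathcal C_1(E)$ (cf. [Z]).

**Theorem B.** Let $E$ be any Banach space. Let $Y=\ell_p(E)$ with $1<p<\infty$, or $Y=c_0(E)$.

1. $E$ has the BAP if and only if $\mathcal K_{\mathcal A}(X,Y)=(\mathcal A^{\min})^{\rm sur}(X,Y)$ as sets for all $\mathcal A$ and $X$. It suffices to test maximal surjective ideals.
2. $E$ is $\lambda$-approximately complemented in $E''$ for some $\lambda$ if and only if $\mathcal K_{\mathcal A}(X,Y)=\mathcal K_{\mathcal A}^{\rm reg}(X,Y)$ as sets for all $\mathcal A$ and $X$.

In both cases it suffices to test $X=\ell_1$. The constants also agree: $E$ has the property with constant $\lambda$ if and only if, for every $\mathcal A$, the larger of the two ideal norms is at most $\lambda$ times the smaller on operators into $Y$.

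**Corollary C.** There are a subspace $Y$ of $c_0$ with the AP, an ideal $\mathcal A$, and an operator $T:\ell_1\to Y$ such that $T''$ is $\mathcal A$-compact but $T$ is not. Thus, even disregarding norms, $\mathcal K_{\mathcal A}$ is not regular and is not the dual of any ideal.

**Theorem D.** There are a separable Banach space $E$ with the AP and a maximal surjective ideal $\mathcal A$ such that $E$ fails the $\mathcal K_{\mathcal A}$-AP.

The common tool is Lemma 3, which converts a trace functional into an inequality about finite sets. Its use of random polytopes is in the spirit of Gluskin [G]. Theorem D also uses Szankowski's space [S], Johnson's locally split quotient map [J], and a renorming modelled on that of Figiel and Johnson [FJ].

## 2. Reduction to finite sets

For $K=\{x_1,\dots,x_n\}\subset E$, define $U_K:\ell_1^n\to E$ by $U_Ke_j=x_j$. We write $\operatorname{aco}$ for the absolutely convex hull.

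**Lemma 1.**

(a) If $K$ is finite, then $m_{\mathcal A}(K)=m_{\mathcal A}(\operatorname{aco}K)=\|U_K\|_{\mathcal A}$.

(b) If the sets $K_l$ are finite and $\sum_l m_{\mathcal A}(K_l)<\infty$, then $m_{\mathcal A}(\sum_l\operatorname{aco}K_l)\le\sum_l m_{\mathcal A}(K_l)$.

(c) If $m_{\mathcal B}\le\lambda m_{\mathcal A}$ on finite subsets of $E$, then the same holds on all subsets of $E$.

*Proof.* (a) We have $\operatorname{aco}K=U_K(B_{\ell_1^n})$. Conversely, if $K\subset T(B_X)$, choosing preimages gives $U_K=TV$ with $\|V\|\le1$.

(b) Choose $1\le s_l\to\infty$ with $\sum s_lm_{\mathcal A}(K_l)$ arbitrarily close to $\sum m_{\mathcal A}(K_l)$. On the $c_0$-sum of the domains of the $U_{K_l}$, define $T(y_l)=\sum s_lU_{K_l}y_l$. Then $\|T\|_{\mathcal A}\le\sum s_lm_{\mathcal A}(K_l)$. The operator $T$ maps the compact set $\{(y_l):\|y_l\|\le1/s_l\}$ onto $\sum\operatorname{aco}K_l$.

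(c) Let $K\subset T(M)$ with $M\subset B_X$ compact. Choose finite $2^{-l}\varepsilon$-nets $M_l\subset M$ for $l\ge1$. Put $K_0=TM_1$ and
$$K_l=T\{y-x:x\in M_l,\ y\in M_{l+1},\ \|y-x\|\le2^{1-l}\varepsilon\}.$$
Then $K\subset\sum K_l$ and $\sum m_{\mathcal A}(K_l)\le(1+2\varepsilon)\|T\|_{\mathcal A}$. Apply (b) to $\mathcal B$. ∎

**Proof of Theorem A.** The ideals $\mathcal K_{\mathcal A}=\mathcal A^{\rm sur}\circ\mathcal K$ and $\mathcal A^{\rm sur}$ have the same norm on operators between finite-dimensional spaces. Hence they have the same maximal hull. Since $(\mathcal A^{\rm sur})^{\max}=(\mathcal A^{\max})^{\rm sur}$ [P, 8.7.14], (L3) follows.

Clearly $m_{\mathcal A}(J_EK)\le m_{\mathcal A^{\rm reg}}(K)$. Conversely, suppose $J_EK\subset T(M)$ with $T\in\mathcal A(X,E'')$ and $M\subset B_X$ compact. Put $X_0=T^{-1}(J_EE)$ and $T_0=J_E^{-1}T|_{X_0}$. Then $K\subset T_0(M\cap X_0)$ and $\|T_0\|_{\mathcal A^{\rm reg}}\le\|T\|_{\mathcal A}$. This proves the first of the isometric identities
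$$\mathcal K_{\mathcal A}^{\rm reg}=\mathcal K_{\mathcal A^{\rm reg}},\qquad(\mathcal A^{\min})^{\rm sur}=\mathcal K_{\mathcal A^{\min}}.\tag{1}$$
The second is (L1) for the right-accessible ideal $\mathcal A^{\min}$. Both criteria now follow from (1) and Lemma 1. ∎

## 3. Ideals defined by widths

A *width* on a Banach space $W$ is a set function
$$w(K)=\sum_{j=1}^N\sup_{x\in K}|g_j(x)|,\qquad g_j\in W'.$$
Put $\|w\|=\sum\|g_j\|$ and $|w|=\sup_{x\in B_W}\sum|g_j(x)|$. Widths are subadditive on unions. For $K\subset tB_W$,
$$w(K)\le t\|w\|,\qquad w(K)\le t\,|w|\,\#K.\tag{2}$$

Let $\omega_k$ be widths on $W$ with $|\omega_k|\le1$, and put $\Omega=\sup_k\omega_k$. For $T:X\to Y$ and $i\in\{0,1\}$, define
$$\|T\|_{\mathcal A_i}=\max\Big\{\|T\|,\ \sup_S\Omega(STB_X)\Big\}.\tag{3}$$
For $i=0$, $S$ ranges over the finite-rank contractions $Y\to W$. For $i=1$, it ranges over all contractions $Y\to W$.

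The operators of finite norm form an ideal $\mathcal A_i$. Indeed, the triangle and ideal inequalities are immediate, and $|\omega_k|\le1$ gives the correct norm on rank-one operators. Completeness holds because (3) dominates the operator norm and is lower semicontinuous under pointwise convergence.

Both ideals are surjective, since (3) depends only on $\overline{TB_X}$. The ideal $\mathcal A_0$ is maximal. To see this, note that each $S$ factors through a finite-dimensional quotient of $Y$, and each $\omega_k(STB_X)$ is almost attained on a finite-dimensional subspace of $X$.

For every set $K$ and every $S$ allowed in (3),
$$\Omega(SK)\le m_{\mathcal A_i}(K).\tag{4}$$
By lower semicontinuity, (4) also holds for pointwise limits of such $S$. For $K\subset W$ we have
$$\Omega(K)\le m_{\mathcal A_1}(K),\qquad\Omega(K)\le m_{\mathcal A_0^{\min}}(K).\tag{5}$$
The first inequality is (4) with $S=I$. For the second, if $T=RT_0V$ with $R,V$ approximable, then $\Omega(TB_X)\le\|R\|\|T_0\|_{\mathcal A_0}\|V\|$.

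Consider the following inequalities on subsets of a space $Y$:
$$(\mathrm I_0)\quad m_{\mathcal A^{\min}}\le\lambda m_{\mathcal A},\qquad\qquad(\mathrm I_1)\quad m_{\mathcal A}\le\lambda m_{\mathcal A^{\rm reg}}.$$

**Proposition 2.** Let $Y$ be any Banach space and $i\in\{0,1\}$. Then $(\mathrm I_i)$ holds for every $\mathcal A$ if and only if
$$w(K)\le\lambda\sup_{A\in\mathcal C_i(Y)}w(AK)\quad\text{for all widths }w\text{ on }Y\text{ and all finite }K\subset Y.\tag{6}$$
If (6) fails for every $\lambda$, there are an ideal $\mathcal A=\mathcal A_i$ of the form (3) and an operator $T:\ell_1\to Y$ such that, on $TB_{\ell_1}$, the right side of $(\mathrm I_i)$ is finite and the left side is infinite.

*Proof.* Assume (6), and let $K=\{x_1,\dots,x_n\}$. Put
$$\mathcal D=\operatorname{aco}\{AU_KV:A\in\mathcal C_i(Y),\ \|V:\ell_1^n\to\ell_1^n\|\le1\}\subset Y^n.$$
A functional $(g_j)$ on $Y^n$ defines a width $w$. The supremum of its modulus on $\mathcal D$ is $\sup_Aw(AK)$, while $|\sum g_j(x_j)|\le w(K)$. By Hahn–Banach, $U_K\in\lambda\overline{\mathcal D}$.

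If $i=0$, members of $\mathcal D$ have $\mathcal A^{\min}$-norm at most $\|U_K\|_{\mathcal A}$. If $i=1$, they have $\mathcal A$-norm at most $\|U_K\|_{\mathcal A^{\rm reg}}$. All ideal norms on $\mathcal L(\ell_1^n,Y)$ are equivalent, so these bounds pass to $\overline{\mathcal D}$. Lemma 1 gives $(\mathrm I_i)$.

Conversely, normalize $|w|=1$ and take $\Omega=w$ in (3). Rank-one operators show that $\sup_Aw(AK)\ge\max_{x\in K}\|x\|$. Thus (5), $(\mathrm I_i)$ and Lemma 1(a) give (6).

Now suppose (6) fails for every $\lambda$. We construct finite sets $K_k\subset2^{-k}B_Y$ and widths $\omega_k$ such that, for all $k,l$,
$$|\omega_k|\le1,\qquad\omega_k(K_k)\ge k,\qquad\sup_{A\in\mathcal C_i(Y)}\omega_k(AK_l)\le2^{-l}.$$
At stage $k$, choose $0<t\le2^{-k}$ and $0<s\le1$ with
$$t\|\omega_l\|\le2^{-k},\qquad s\,\#K_l\le2^{-l}\qquad(l<k).$$
Take $K_k,\omega_k$ violating (6) for $\lambda=k/(st)$. Rescale them so that $\max_{K_k}\|x\|=t$ and $\sup_A\omega_k(AK_k)=st$. Rank-one operators give $|\omega_k|\le s$. The required estimates for indices up to $k$ now follow from (2).

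Use these widths in (3), and let $T$ map the unit vectors of $\ell_1$ onto $\bigcup K_l$. Then $TB_{\ell_1}\subset\sum\operatorname{aco}K_l$. By Lemma 1(a) and (b), the right side of $(\mathrm I_i)$ is finite on this set. The left side is infinite by (5). ∎

## 4. A sampling lemma

**Lemma 3.** Let $b\ge1$, $t>0$ and $0<\varepsilon<1$. Let $(\Xi,\Phi)$ be a finitely valued random element of $B_Y\times bB_{Y'}$. Suppose that the values of each coordinate span a space of dimension at most $d$, and that
$$\mathbb P(|\Phi(y)|>t)\le\frac{\varepsilon^4}{13d^2b^4}\qquad(y\in B_Y).\tag{7}$$
Then there are $K=\{y_1,\dots,y_N\}\subset B_Y$ and $g_1,\dots,g_N\in Y'$ whose width $w$ satisfies
$$\|w\|\le b,\qquad|w|\le\sup_{y\in B_Y}\mathbb E|\Phi(y)|+3\varepsilon,$$
and such that, for every contraction $A$ on $Y$,
$$\Big|\sum_jg_j(Ay_j)-\mathbb E\Phi(A\Xi)\Big|\le3\varepsilon,\qquad w(AK)\le\mathbb E|\Phi(A\Xi)|+t+7\varepsilon.\tag{8}$$

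*Proof.* Take $N=\lceil12d^2(b/\varepsilon)^3\rceil$ independent copies $(\Xi_j,\Phi_j)$. Put $y_j=\Xi_j$ and $g_j=\Phi_j/N$.

Give operators the seminorm $\max_{\phi,x}|\phi(Ax)|$, where $\phi$ runs over all values of $\Phi$ and $x$ over all values of $\Xi$. Give $Y$ the seminorm $\max_\phi|\phi(y)|$. These seminorms are bounded by $b$ on the unit balls, and they factor through spaces of real dimension at most $2d^2$. So the two unit balls contain $\varepsilon$-nets $\mathcal N$ and $\mathcal N'$, each of size at most $(3b/\varepsilon)^{2d^2}$.

Fix $A\in\mathcal N$ and $y\in\mathcal N'$, and put $q=\exp(-N\varepsilon^2/(2b^2))$. By Hoeffding's inequality, each of the averages
$$\frac1N\sum_j\operatorname{Re}\Phi_j(A\Xi_j),\qquad\frac1N\sum_j|\Phi_j(A\Xi_j)|,\qquad\frac1N\sum_j|\Phi_j(y)|$$
exceeds its mean by more than $\varepsilon$ with probability at most $q$.

Let $I_j$ be the indicator of the event that $|\Phi_j(A\Xi_l)|>t$ for some $l<j$. It depends only on the first $j$ pairs. By (7), its conditional expectation given the first $j-1$ pairs is at most $\varepsilon/b$. The Azuma–Hoeffding inequality gives
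$$\mathbb P\Big(\frac1N\sum_jI_j>2\varepsilon/b\Big)\le q.$$
Reversing the order of the sample gives the same estimate for the indicators $I'_j$ defined using $l>j$.

The total probability of these exceptional events, over both nets, is at most
$$5(3b/\varepsilon)^{2d^2}e^{-6d^2b/\varepsilon}<1.$$
Fix a sample avoiding all of them. Since
$$\max_l|\Phi_j(A\Xi_l)|\le|\Phi_j(A\Xi_j)|+t+b(I_j+I'_j),$$
we get $w(AK)\le\mathbb E|\Phi(A\Xi)|+t+5\varepsilon$ for $A\in\mathcal N$.

Passing from the nets to the unit balls adds $2\varepsilon$ to each estimate. Applying the estimate for real parts to all unimodular multiples of $A$ gives the first inequality in (8). ∎

## 5. Proofs of Theorem B and Corollary C

**Proof of Theorem B.** By (1) and Proposition 2, it suffices to show that (6) holds on $Y$ if and only if $I_E$ lies in the pointwise closure of $\lambda\mathcal C_i(E)$.

Suppose $I_E$ lies in that closure. Apply an approximating operator on each of finitely many coordinates, and zero on the others. This shows that $I_Y$ lies in the pointwise closure of $\lambda\mathcal C_i(Y)$, which gives (6).

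Conversely, assume (6). By Hahn–Banach, it suffices to prove
$$|\mathbb E\eta(\xi)|\le\lambda\rho,\qquad\rho:=\sup_{B\in\mathcal C_i(E)}|\mathbb E\eta(B\xi)|,\tag{9}$$
for every finitely valued random pair $(\xi,\eta)$ in $B_E\times B_{E'}$.

Take independent copies $(\xi_k,\eta_k)$ and independent random signs $r_k$, for $1\le k\le m$. With $p=\infty$ in the $c_0$ case, put
$$\Xi=m^{-1/p}(r_k\xi_k)_{k\le m}\in B_Y,\qquad\Phi=m^{-1/p'}(r_k\eta_k)_{k\le m}\in B_{Y'}.$$
Then $\mathbb E\Phi(\Xi)=\mathbb E\eta(\xi)$.

Condition on the pairs $(\xi_k,\eta_k)$. For $y\in B_Y$, the variable $\Phi(y)$ is a Rademacher sum. By Hölder's inequality, the squared moduli of its coefficients add up to at most
$$\sigma^2:=m^{-\min(1,2/p')}.$$
Hence $\mathbb P(|\Phi(y)|>\varepsilon)\le4\exp(-\varepsilon^2/(4\sigma^2))$. The values of $\Xi$ and $\Phi$ span spaces of dimension $O(m)$. For fixed $\varepsilon$ and large $m$, Lemma 3 therefore applies with $b=1$ and $t=\varepsilon$.

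Let $A\in\mathcal C_i(Y)$. Its matrix entries $A_{kl}$ belong to $\mathcal C_i(E)$, and
$$\Phi(A\Xi)=\sum_{k,l}r_kr_lc_{kl},\qquad c_{kl}=m^{-1}\eta_k(A_{kl}\xi_l).$$
The diagonal sum has mean of modulus at most $\rho$ and variance at most $1/m$.

For the remaining terms, let $\Xi'$ be obtained from $\Xi$ by using fresh signs $r'_l$. Conditionally on the pairs,
$$\sum_{k,l}|c_{kl}|^2=\mathbb E_{r'}\mathbb E_r|\Phi(A\Xi')|^2\le\sigma^2.$$
So the off-diagonal sum has conditional second moment $\sum_{k<l}|c_{kl}+c_{lk}|^2\le2\sigma^2$. Consequently
$$\mathbb E|\Phi(A\Xi)|\le\rho+m^{-1/2}+\sqrt2\,\sigma.$$
Combining this with (6) and (8) gives
$$|\mathbb E\eta(\xi)|-3\varepsilon\le w(K)\le\lambda\big(\rho+m^{-1/2}+\sqrt2\,\sigma+8\varepsilon\big).$$
Let $m\to\infty$ and then $\varepsilon\to0$. This proves (9). ∎

**Proof of Corollary C.** There is a subspace $E\subset c_0$ with the AP and without the BAP [FJP]. We claim that $BJ_E$ is compact for every operator $B:E''\to E$.

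Suppose not. Since $E'$ is separable, there is a normalized weakly null sequence $(x_n)$ with $\inf\|BJ_Ex_n\|>0$. After passing to a subsequence, it is equivalent to the basis of $c_0$. Define $V:c_0\to E$ by $Ve_n=x_n$.

The operator $BV'':\ell_\infty\to E$ has separable range, so it is weakly compact by Grothendieck's theorem. The Dunford–Pettis property of $\ell_\infty$ gives $BJ_Ex_n=BV''e_n\to0$, a contradiction.

Since $E$ has the AP, the claim shows that $\mathcal C_1(E)$ lies in the norm closure of $\mathcal C_0(E)$. So $E$ is not $\lambda$-approximately complemented in $E''$ for any $\lambda$. Apply Theorem B(2) to $Y=c_0(E)$, which has the AP and embeds isometrically in $c_0$. Finally, recall that $\mathcal K_{\mathcal A}^{\rm reg}=\mathcal K_{\mathcal A}^{dd}$ and that dual ideals are regular. ∎

## 6. Proof of Theorem D

We construct a space $E$ with the AP, a relatively $\mathcal A$-compact set $K\subset E$, and a linear functional $\varphi$ on $\mathcal L(E)$ such that
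$$\varphi(I)=1,\qquad\varphi|_{\mathcal F(E)}=0,\qquad|\varphi(A)|\le C\,m_{\mathcal A}(AK).\tag{10}$$
Then $m_{\mathcal A}((I-S)K)\ge1/C$ for every finite-rank $S$, which proves the theorem.

### 6.1. Widths on Szankowski's space

We use the following result of Szankowski ([S]; see [LiTz, proof of Theorem 1.g.4]). Fix $1<p<2$. There is a norm on scalar sequences, an $\ell_p$-sum of Euclidean norms over a partition of the coordinates into finite sets, with the following property. Put
$$s_i=e_{2i}-e_{2i+1}+e_{4i}+e_{4i+1}+e_{4i+2}+e_{4i+3},\qquad s'_i=\tfrac12(e'_{2i}-e'_{2i+1}),$$
and let $W$ be the closed span of the $s_i$. Then the tensors
$$\beta_n=2^{-n}\sum_{2^n\le i<2^{n+1}}s'_i\otimes s_i$$
satisfy $\sum_n\|\beta_{n+1}-\beta_n\|_{\mathcal L(W)'}<\infty$. Here the pairing is $\langle g\otimes y,A\rangle=g(Ay)$.

The ambient norm lies between the $\ell_2$ and $\ell_p$ norms, so
$$\Big\|\sum c_is_i\Big\|\le6\|c\|_p,\qquad\sum_i|s'_i(y)|^2\le\|y\|^2.\tag{11}$$
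Since $W$ is reflexive, $\mathcal L(W)=(W'\hat\otimes_\pi W)'$. Thus $\beta_n$ converges in projective norm to a tensor $u$ of trace $1$. By (11), the operator induced by $\beta_n$ has norm at most $6\cdot2^{-n/2}$. Hence $u$ induces the zero operator, and so it annihilates $\mathcal F(W)$.

**Lemma 4.** For every $\delta>0$ there is $b\ge1$ with the following property. For every $\kappa>0$ there are finite families $(y_j)\subset B_W$ and $(g_j)\subset W'$, with associated width $w$, such that
$$\|w\|\le b,\qquad|w|<\kappa,\qquad\Big\|u-\sum g_j\otimes y_j\Big\|_\pi<\kappa,$$
and $w(\{Sy_j\}_j)\le\delta$ for all $S\in\mathcal C_0(W)$.

*Proof.* Choose a power $m$ of $2$ with $6m^{-1/2}+18m^{-1/p'}<\delta$, and put $b=6m$. For large $n$, split $[2^n,2^{n+1})$ into $m$ equal blocks. Choose $i_k$ uniformly from the $k$th block, and choose random signs $r_k$, all independently. Put
$$\Xi=\frac1{6m^{1/p}}\sum_{k\le m}r_ks_{i_k},\qquad\Phi=\frac6{m^{1/p'}}\sum_{k\le m}r_ks'_{i_k}.$$
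Then $\|\Xi\|\le1$, $\|\Phi\|\le b$ and $\mathbb E(\Phi\otimes\Xi)=\beta_n$.

For $y\in B_W$, (11) gives
$$\mathbb E|s'_{i_k}(y)|^2\le m2^{-n}.\tag{12}$$
The events $\{|s'_{i_k}(y)|>1/m\}$ are independent, and each has probability at most $m^32^{-n}$. Three or more of them occur with probability at most $m^{12}2^{-3n}$. Otherwise $|\Phi(y)|\le t:=18m^{-1/p'}$. So for any fixed $\varepsilon$, (7) holds with $d=2^n$ once $n$ is large.

By (12), $\sup_{y\in B_W}\mathbb E|\Phi(y)|\to0$ as $n\to\infty$. For $S\in\mathcal C_0(W)$,
$$\Phi(S\Xi)=\frac1m\sum_{k,l}r_kr_ls'_{i_k}(Ss_{i_l}).$$
The diagonal part has mean $\langle\beta_n,S\rangle=\langle\beta_n-u,S\rangle$ and standard deviation at most $6m^{-1/2}$. By (12) and independence, the off-diagonal part has expected modulus at most $6m\sqrt{m2^{-n}}$.

Lemma 3 therefore gives, uniformly in $S$ as $n\to\infty$,
$$w(\{Sy_j\}_j)\le6m^{-1/2}+t+7\varepsilon+o(1),\qquad|w|\le3\varepsilon+o(1).$$
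It also gives $\|\sum g_j\otimes y_j-\beta_n\|_\pi\le3\varepsilon$. Take $\varepsilon$ small and then $n$ large. ∎

### 6.2. An auxiliary quotient map

Let $G_1\subset G_2\subset\cdots$ be finite-dimensional subspaces of $W$ with dense union. Put $Z=(\bigoplus G_n)_{\ell_1}$, with coordinate embeddings $\iota_n:G_n\to Z$. The summation map $Q:Z\to W$ is a metric surjection. For $0<\varepsilon\le1$, let $Z_\varepsilon$ be $Z$ with the equivalent norm
$$\|z\|_\varepsilon=\|Qz\|+\varepsilon\|z\|.$$

**Lemma 5.**

(a) For $\sigma\in W'\hat\otimes_\pi Z$, we have $\limsup_{\varepsilon\to0}\|\sigma\|_{W'\hat\otimes_\pi Z_\varepsilon}\le\|(I\otimes Q)\sigma\|_\pi$.

(b) For every finite-rank contraction $S:Z_\varepsilon\to W$, there is $S_0\in2\,\mathcal C_0(W)$ with $\|Sz-S_0Qz\|\le2\varepsilon\|z\|$ for all $z$.

(c) Every finite-dimensional subspace of $\ell_1(W)$ has a linear lifting to $\ell_1(Z)$, through the coordinatewise map $Q$, of norm at most $2$.

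*Proof.* (a) Since $\|z\|_\varepsilon\le2\|z\|$, by density we may assume that $\sigma$ is a finite tensor. Lift a nearly optimal finite representation of $(I\otimes Q)\sigma$ term by term. The result differs from $\sigma$ by an element of $W'\otimes\ker Q$, whose norm in $W'\hat\otimes_\pi Z_\varepsilon$ is $O(\varepsilon)$. Also $\|z\|_\varepsilon\to\|Qz\|$ for each lifted vector $z$.

(b) For $x\in\bigcup G_n$, let $S_0x$ be the limit of $S\iota_nx$ along a free ultrafilter. This extends to a finite-rank operator on $W$ of norm at most $1+\varepsilon$. For $x\in G_m$ and $n>m$, we have $\|\iota_mx-\iota_nx\|_\varepsilon=2\varepsilon\|x\|$. The estimate therefore holds on each summand of $Z$, and hence on $Z$.

(c) The inclusion of the subspace is a norm limit of operators into the spaces $\ell_1(G_n)$. So it is the sum of a series of such operators whose norms add up to at most $2$. Lift each term using $\iota_n$. ∎

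Write $u=\sum_if_i\otimes x_i$ with $\|x_i\|<1$ and $M:=\sum\|f_i\|<\infty$. Choose $\zeta_i\in B_Z$ with $Q\zeta_i=x_i$, and put
$$\theta=\sum_if_i\otimes\zeta_i,\qquad a_{ij}=f_i(x_j).$$
We also regard $\theta$ as an operator $W\to Z$. The matrix $a$ acts on $\ell_1$. Since $u$ has trace $1$ and induces the zero operator,
$$|a_{ij}|\le\|f_i\|,\qquad a^2=0,\qquad\sum_ia_{ii}=1.$$

Next we put $H=a(\ell_1)$ in echelon form. For each $k$, choose a norm-one vector $h_k\in H$ whose first nonzero coordinate is the $k$th. If there is none, put $h_k=0$. Define recursively
$$d_k(h)=\frac{h(k)-\sum_{l<k}d_l(h)h_l(k)}{h_k(k)},$$
with $d_k=0$ when $h_k=0$. For $h\in H$, induction shows that $h-\sum_{l\le k}d_l(h)h_l$ belongs to $H$ and vanishes on the first $k$ coordinates. Thus
$$h(i)=\sum_{k\le i}d_k(h)h_k(i)\qquad(h\in H).\tag{13}$$
Write $d_k(h)=\sum_{i\le k}d_{ki}h(i)$, and put $D_k=1+\sum_i|d_{ki}|$.

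### 6.3. The space

Let $\frac12\ge\varepsilon_1\ge\varepsilon_2\ge\cdots>0$. This sequence is chosen in §6.4, and all bounds in the present subsection are independent of it. Put
$$\widetilde E=\Big(\bigoplus_iZ_{\varepsilon_i}\Big)_{\ell_1}\oplus_1\ell_1(Z),\qquad E=\Big\{(y,z)\in\widetilde E:\ Qz_i=\sum_ja_{ij}Qy_j\text{ for all }i\Big\}.$$
Both spaces are separable.

**The space $E$ has the AP.** The space $\widetilde E$ has the AP, being an $\ell_1$-sum of spaces isomorphic to $Z$. Moreover $E=\ker\Psi$, where
$$\Psi:\widetilde E\to\ell_1(W),\qquad\Psi(y,z)=\Big(Qz_i-\sum_ja_{ij}Qy_j\Big)_i,\qquad\|\Psi\|\le1+M.$$
For a finite-dimensional $F\subset\widetilde E$, let $s$ be the lifting of $\Psi F$ from Lemma 5(c). Then $P_Fx=x-(0,s\Psi x)$ maps $F$ into $E$, fixes $F\cap E$, and has norm at most $c:=3+2M$.

Given a compact set $K\subset E$ and $\eta>0$, choose $S\in\mathcal F(\widetilde E)$ with $\|Sx-x\|\le\eta$ on $K$. Let $F$ be spanned by the range of $S$ and a finite $\eta/(1+\|S\|)$-net in $K$. Comparing $x\in K$ with a nearby point of the net gives $\|P_FSx-x\|\le(2c+1)\eta$. So $E$ has the AP.

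**Two families of operators.** For $h\in\ell_1$ and $\zeta\in Z$, write $h\otimes\zeta=(h(i)\zeta)_i$. Define
$$V_k:Z_{\varepsilon_k}\to E,\quad V_k\zeta=(h_k\otimes\zeta,0),\qquad\qquad T_k:E\to W,\quad T_k(y,z)=\sum_{i\le k}d_{ki}Qz_i.$$
They have the following properties.

- $V_k$ takes values in $E$, because $ah_k=0$.
- $\|V_k\|\le1$, because $h_k$ is supported in $[k,\infty)$ and the $\varepsilon_i$ are nonincreasing.
- $T_kV_k=0$.
- $T_k/D_k$ is a pointwise limit of finite-rank contractions. To see this, precede $Q$ by the partial-sum projections of $Z$.

For $x=(y,z)\in E$ and $f\in W'$, the sequence $(f(Qz_i))_i$ belongs to $H$. Hence (13) gives
$$Qz_i=\sum_{k\le i}h_k(i)\,T_kx.\tag{14}$$

**A nuclear operator of trace one.** Put
$$\phi_{ij}(y,z)=f_j(Qz_i),\qquad q_{ij}=(e_i\otimes\zeta_j,\ ae_i\otimes\zeta_j)\in E.$$
Then $\|\phi_{ij}\|_{E'}\le\|f_i\|\|f_j\|$, $\|q_{ij}\|\le2+M$, and $\phi_{ij}(q_{ij})=a_{ii}a_{jj}$.

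For $x=(y,z)\in E$, the first component of $\sum_{i,j}\phi_{ij}(x)q_{ij}$ is $(\theta Qz_i)_i$. The second component has entries $\theta(\sum_ia_{li}Qz_i)$, which vanish because $a^2=0$.

After reindexing and rescaling, we obtain $\psi_{0r}\in E'$ and $v_{0r}\in E$ with
$$\sum_r\psi_{0r}(x)v_{0r}=((\theta Qz_i)_i,0),\qquad\sum_r\psi_{0r}(v_{0r})=1.\tag{15}$$
Here $\sum_r\|\psi_{0r}\|<\infty$ and $\|v_{0r}\|\le\gamma_{0r}$, for a null sequence $(\gamma_{0r})\subset[0,1]$ that does not depend on $(\varepsilon_k)$.

### 6.4. Choice of the parameters

Put $\delta_k=4^{-k}/D_k$, and let $b_k$ be the constant of Lemma 4 for $\delta_k$. Define
$$t_1=1,\qquad\lambda_k=\frac1{t_k\delta_k},\qquad t_{k+1}=\frac1{\lambda_kb_k}<t_k.$$

We now choose $\varepsilon_k$ inductively, together with finite families $F_k\subset Z$ and null sequences $(\gamma_{kr})_r$. At stage $k\ge1$, put
$$n_k=1+\sum_{1\le l<k}\#F_l+\#\{(l,r):0\le l<k,\ \gamma_{lr}>t_{k+1}\}.$$
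This number is finite. Apply Lemma 4 with $\delta_k$ and
$$\kappa_k=\min\{1/(n_k\lambda_k),\ 2^{-k}t_{k+1}/D_k\}.$$
This gives families $(g_{kj})_j$, $(y_{kj})_j$ and a width $w_k$. Choose $\xi_{kj}\in2B_Z$ with $Q\xi_{kj}=y_{kj}$, and let $F_k=(\xi_{kj})_j$.

By Lemma 5(a), we can choose $\varepsilon_k\le\min\{\varepsilon_{k-1},\delta_k/(4b_k)\}$, where $\varepsilon_0=\frac12$, so that $\theta-\sum_jg_{kj}\otimes\xi_{kj}$ has norm less than $\kappa_k$ in $W'\hat\otimes_\pi Z_{\varepsilon_k}$. Hence we can write
$$\theta=\sum_jg_{kj}\otimes\xi_{kj}+\sum_rf_{kr}\otimes\rho_{kr},\tag{16}$$
where
$$\sum_r\|f_{kr}\|\le2^{-k}/D_k,\qquad\gamma_{kr}:=\|\rho_{kr}\|_{\varepsilon_k}\le t_{k+1},\qquad\lim_r\gamma_{kr}=0.$$
This completes the induction and determines $E$.

For $k\ge1$, put $\psi_{kr}=-f_{kr}T_k$ and $v_{kr}=V_k\rho_{kr}$. Then $\psi_{kr}(v_{kr})=0$, $\|v_{kr}\|\le\gamma_{kr}$ and $\sum_r\|\psi_{kr}\|\le2^{-k}$. We claim that, for every $x\in E$,
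$$\sum_{k\ge0}\sum_r\psi_{kr}(x)v_{kr}=\sum_{k\ge1}\sum_jg_{kj}(T_kx)V_k\xi_{kj}.\tag{17}$$
Both sides converge absolutely. For the right side, use $\|V_k\xi_{kj}\|\le1+2\varepsilon_k\le2$ and
$$\sum_j|g_{kj}(T_kx)|\le|w_k|D_k\|x\|\le4^{-k}\|x\|.$$
By (15) and (16), the claim is equivalent to $((\theta Qz_i)_i,0)=\sum_kV_k\theta T_kx$. This holds in each coordinate by (14).

### 6.5. The ideal and the functional

Since $\lambda_k|w_k|\le1$, we may take $\Omega=\sup_k\lambda_kw_k$ in (3). Let $\mathcal A=\mathcal A_0$ be the resulting maximal surjective ideal.

Let $L\subset2B_E$ be the countable family consisting of all $v_{kr}$ with $k\ge0$ and all $t_kV_k\xi_{kj}$ with $k\ge1$. We show that
$$\Omega(SL)\le7\quad\text{for every finite-rank contraction }S:E\to W.\tag{18}$$
Fix $k$ and split $L$ into three parts.

1. The first part is $t_kV_kF_k$. Lemma 5(b) applied to $SV_k$, together with Lemma 4, gives
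$$w_k(SV_kF_k)\le2\delta_k+4\varepsilon_kb_k\le3\delta_k.$$
Its contribution to $\lambda_kw_k(SL)$ is at most $3\lambda_kt_k\delta_k=3$.

2. The second part consists of the families $t_lV_lF_l$ with $l<k$, and the vectors $v_{lr}$ with $l<k$ and $\gamma_{lr}>t_{k+1}$. It has at most $n_k$ members. By (2), it contributes at most $2n_k\lambda_k|w_k|\le2$.

3. All remaining vectors have norm at most $2t_{k+1}$. By (2), they contribute at most $2t_{k+1}\lambda_kb_k=2$.

This proves (18). Thus the operator $U:\ell_1\to E$ that maps the unit vectors to the members of $L$ belongs to $\mathcal A$.

Choose a null family $(c_{kr})_{k\ge0,\,r\ge1}\subset(0,1]$ with $C_0:=\sum_{k,r}\|\psi_{kr}\|/c_{kr}<\infty$. Put
$$K=\{0\}\cup\{c_{kr}v_{kr}\}_{k,r}\cup\bigcup_{k\ge1}2^{-k}t_kV_kF_k.$$
This is the image under $U$ of a null sequence together with its limit. Hence $m_{\mathcal A}(K)<\infty$.

For $A\in\mathcal L(E)$, define
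$$\varphi(A)=\sum_{k\ge0}\sum_r\psi_{kr}(Av_{kr})-\sum_{k\ge1}\sum_jg_{kj}(T_kAV_k\xi_{kj}).$$
The moduli of the terms of the first series add up to at most
$$C_0\sup_{x\in K}\|Ax\|\le C_0\,m_{\mathcal A}(AK).$$
For the second series, apply (4) to $T_k/D_k$, which is a pointwise limit of finite-rank contractions:
$$\sum_j|g_{kj}(T_kAV_k\xi_{kj})|\le\frac{2^k}{t_k}\,w_k(T_kAK)\le\frac{2^kD_k}{t_k\lambda_k}\,m_{\mathcal A}(AK)=2^{-k}m_{\mathcal A}(AK).$$
So $\varphi$ is well defined, and $|\varphi(A)|\le(C_0+1)\,m_{\mathcal A}(AK)$.

By (15) and $T_kV_k=0$, we have $\varphi(I)=1$. For a rank-one operator $A=x'\otimes x$, applying $x'$ to (17) gives $\varphi(A)=0$. This establishes (10) and proves Theorem D. ∎

## 7. Concluding remarks

**The property "$\mathcal K_{\mathcal A}$-AP for every $\mathcal A$" lies strictly between the BAP and the AP.** It implies the AP, by taking $\mathcal A=\mathcal K$. Theorem D shows that the converse fails.

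For the comparison with the BAP, let $(S_\alpha)$ be a bounded net of operators tending pointwise to $I$, and let $m_{\mathcal A}(K)<\infty$. With $K_l$ as in the proof of Lemma 1(c),
$$m_{\mathcal A}((I-S_\alpha)K)\le\sum_lm_{\mathcal A}((I-S_\alpha)K_l)\longrightarrow0.$$
So the BAP implies every $\mathcal K_{\mathcal A}$-AP. Applying this observation first to the partial-sum projections shows that every $\ell_2$-sum of spaces with the BAP also has every $\mathcal K_{\mathcal A}$-AP. Some such sums fail the BAP [FJ].

**An open question.** Proposition 2 characterizes the spaces on which (L1) or (L2) holds for all ideals, up to equivalence of norms. I do not know whether its condition (6), for $i=0$, implies the BAP for an arbitrary space. Theorem B proves this for every $E$ isomorphic to $c_0(E)$ or to some $\ell_p(E)$ with $1<p<\infty$.

## References

[CS] B. Carl, I. Stephani, *On A-compact operators, generalized entropy numbers and entropy ideals*, Math. Nachr. 119 (1984), 77–95.

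[DF] A. Defant, K. Floret, *Tensor Norms and Operator Ideals*, North-Holland, 1993.

[FJ] T. Figiel, W. B. Johnson, *The approximation property does not imply the bounded approximation property*, Proc. Amer. Math. Soc. 41 (1973), 197–200.

[FJP] T. Figiel, W. B. Johnson, A. Pełczyński, *Some approximation properties of Banach spaces and Banach lattices*, Israel J. Math. 183 (2011), 199–231.

[G] E. D. Gluskin, *The diameter of the Minkowski compactum is roughly equal to n*, Funct. Anal. Appl. 15 (1981).

[J] W. B. Johnson, *A complementary universal conjugate Banach space and its relation to the approximation problem*, Israel J. Math. 13 (1972), 301–310.

[LT] S. Lassalle, P. Turco, *Operator ideals and approximation properties*, arXiv:1211.7366. Result numbers refer to this version. Journal version: *The Banach ideal of 𝒜-compact operators and related approximation properties*, J. Funct. Anal. 265 (2013).

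[LiTz] J. Lindenstrauss, L. Tzafriri, *Classical Banach Spaces II*, Springer, 1979.

[O] F. Oertel, *Local properties of accessible injective operator ideals*, arXiv:math/9604218.

[P] A. Pietsch, *Operator Ideals*, North-Holland, 1980.

[S] A. Szankowski, *Subspaces without the approximation property*, Israel J. Math. 30 (1978), 123–129.

[W] H. Wirzenius, *Quotient algebras of Banach operator ideals related to non-classical approximation properties*, arXiv:2202.11500.

[Z] Y. Zhang, *Nilpotent ideals in a class of Banach algebras*, Proc. Amer. Math. Soc. 127 (1999).
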